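\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\cP}{\mathcal P}
\newcommand{\sln}{\mathfrak{sl}_{n+1}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_{n+1}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of the bosonic formula]
{Gelfand-Zetlin sums and a short proof of the bosonic formula
for the $\sln$ principal subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bosonic formula of Feigin, Jimbo and Miwa
for the character of the principal subspace of the level $k$ vacuum module
over $\slh$. Like theirs, it starts from the fermionic formula, but it uses
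neither quantum groups nor Whittaker vectors. Two residue sums show that
the coefficients in the formula solve the difference Toda equation, and hence
the fermionic recursion. It follows that the two sides of the formula obey
the same recursion in the level, so that it is enough to compare them
at $k=\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Characters in the theory of affine Lie algebras often have two expressions of
very different appearance. A fermionic formula is a sum of positive terms which
counts a basis. A bosonic formula, modelled on that of Weyl, has one contribution
for each extremal vector. Each contribution depends on the highest weight only
through a monomial, at the price of large cancellations in the sum.

We are concerned with the principal subspace $V^k$ of the level $k$ vacuum
module over $\slh$. Its fermionic formula is due to Feigin and Stoyanovsky
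\cite{FS}; see also Georgiev \cite{G}. Write
$(a)_r=(1-a)(1-qa)\cdots(1-q^{r-1}a)$. For $n=1$ the bosonic formula is \cite{FL}
\begin{equation*}
\ch V^k=\sum_{d\ge0}
\frac{q^{kd^2}z^{kd}}{(q^{2d+1}z)_\infty\,(q)_d\,(q^{1-2d}z^{-1})_d}\,.
\end{equation*}
The case $n=2$ was settled in \cite{FFJMM}. For general $n$, Feigin, Jimbo and
Miwa \cite[Theorem 3.1]{FJM} found a formula in which the factor
$1/(q)_d(qz)_d$ is replaced by an explicit sum $J_\beta(z)$ of factorized terms,
indexed by Gelfand patterns. It is Theorem \ref{main} below.

The proof in \cite{FJM}, which is the only one for general $n$ that we know of,
rests on the representation theory of $U_v(\gl_{n+1})$. The Whittaker vectors in
Verma modules are expanded in the Gelfand-Zetlin basis, which identifies
$J_\beta$ with a Shapovalov scalar product. The Drinfeld Casimir element turns
this scalar product into a fermionic sum on $[0,\infty)$. Then the
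quasi-classical decomposition of fermionic sums on a finite interval,
Theorem 4.13 of \cite{FFJMM2}, is applied. That theorem is itself proved with
quantum groups.

In this note we work directly with the explicit sum. The ratio of the terms
attached to two neighbouring patterns splits into two factors, and each factor
is a residue of a rational function of one variable. Summing the residues makes
the Toda equation for $J_\beta$ telescope, with no induction on the rank.
A short commutation of operators converts the Toda equation into the fermionic
recursion. This recursion is exactly what is needed for the bosonic series to
satisfy the same relation between levels $k-1$ and $k$ as the fermionic series.
The relation can be run downwards from $k=\infty$, where both sides are given
by the Poincar\'e-Birkhoff-Witt (PBW) theorem. No decomposition theorem is needed.
Apart from the PBW theorem we quote only two results: the fermionic formula,
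which is also the starting point of \cite{FJM}, and the standard presentation of
an integrable highest weight module. Nothing proved in \cite{FJM} or
\cite{FFJMM2} is used.

Finally, we record what is taken from earlier work. The statements of
Propositions \ref{toda} and \ref{ferm} are known, through quantum groups
\cite{Et,Sev,FFJMM2,FJM} and through Laumon spaces \cite{GL,BrFi}.
Up to simple factors and conventions, our functions $a_{j,i}$ and $b_{j,i}$ are
the matrix coefficients of the Chevalley generators computed by Braverman and
Finkelberg \cite{BrFi}, and the first identity of Lemma \ref{res} is a form of
the one used in \cite{FJM} for the Whittaker vector. Our proof of
Proposition \ref{toda} may be viewed as the Whittaker vector argument with the
algebra removed. Interpolation identities of this kind also underlie the
Mellin-Barnes formulas of Kharchev and Lebedev \cite{KL}, and Labelle \cite{L}
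uses telescoping to check the Toda equation for a different sum at $z=1$.
A direct link between the Toda equation and the fermionic sum in type $A$ is
given in \cite[Appendix A]{FFJMM2}. The operator $EW$ which we use for this purpose
is a version of the Dehn twist, or time translation, whose commutation with the
Toda Hamiltonian is known \cite{SS,DFK}. The step in the level is in the spirit of
the Bailey chain \cite{A}, and the limit $k=\infty$ of the fermionic formula is Hua's
identity in type $A$ \cite{H,W}. What we add is the direct summation of
Section \ref{sec:toda} and the descent from infinite level of Section \ref{sec:char}.

\section{Gelfand-Zetlin sums for $\gl_{n+1}$}

In this section we define the rational functions $J_\beta$ and derive from the
definition two recursions for them.

\subsection{Gelfand patterns}

Fix $n\ge1$. Let $\al_1,\dots,\al_n$ be the simple roots of $\sln$, with
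$(\al_i,\al_i)=2$, and let $Q^+=\bigoplus_i\Z_{\ge0}\al_i$.
For $\beta=\sum_id_i\al_i\in Q^+$ and $z=(z_1,\dots,z_n)$ we put
$d_0=d_{n+1}=0$ and
\begin{gather*}
|\beta|=\sum_id_i,\qquad (q)_\beta=\prod_i(q)_{d_i},\qquad
z^\beta=\prod_iz_i^{d_i},\qquad w_\beta(z)=q^{(\beta,\beta)/2}z^\beta,\\
q^\beta z=\bigl(q^{(\beta,\al_1)}z_1,\dots,q^{(\beta,\al_n)}z_n\bigr),\qquad
z^{-1}=(z_1^{-1},\dots,z_n^{-1}).
\end{gather*}
For $0\le j\le l\le n$ let $z_{j,l}=z_{j+1}\cdots z_l$, so that $z_{j,j}=1$.

A \emph{pattern} is an array of integers $m=(m_{j,i})_{0\le j\le i\le n}$ with
\begin{equation*}
0=m_{j,n}\le m_{j,n-1}\le\dots\le m_{j,j}\qquad(0\le j\le n).
\end{equation*}
The entries with second index $i$ form row $i$. Let $\cP_\beta$ be the finite set
of patterns in which row $i-1$ has sum $d_i$, for $1\le i\le n$.
With $r_{j,i}=m_{j,i-1}-m_{j,i}$, define
\begin{align*}
p(m)&=-\sum_{0\le j<l\le i<n}m_{j,i}m_{l,i}
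+\sum_{0\le j<l<i<n}m_{j,i}m_{l,i-1}
+\sum_{0\le j<i<n}\binom{m_{j,i}}2,\\
\mu(m)&=q^{p(m)}\prod_{0\le j<i<n}(-z_{j,i})^{m_{j,i}},
\end{align*}
and
\begin{equation}\label{T}
T(m)=\mu(m)\prod_{0\le j<i\le n}\Biggl(
\prod_{j\le l\le i}\frac1{(q^{m_{j,i}-m_{l,i}+1}z_{j,l})_{r_{j,i}}}
\prod_{j<l<i}\frac1{(q^{m_{j,i}-m_{l,i-1}}z_{j,l})_{r_{j,i}}}\Biggr).
\end{equation}
The factor with $l=j$ is $1/(q)_{r_{j,i}}$. Set
\begin{equation}\label{J}
J_\beta(z)=\sum_{m\in\cP_\beta}T(m)\ \in\Q(q,z_1,\dots,z_n),
\end{equation}
and $J_\beta=0$ for $\beta\notin Q^+$. In particular $J_0=1$.
This is the explicit expression for $J_{d_1,\dots,d_n}(q,z_1,\dots,z_n)$ in
\cite[Proposition 2.2]{FJM}. For us it is the definition.

\subsection{Neighbouring patterns}

To a pattern $m\in\cP_\beta$ we attach the quantities
\begin{equation*}
x_{j,i}=q^{m_{j,i}}z_{j,n},\qquad s_i(m)=\sum_{j=0}^ix_{j,i},\qquad
\tau_i(\beta)=q^{d_{i+1}-d_i}z_{i,n}\qquad(0\le j\le i\le n).
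\end{equation*}
The $x_{j,i}$ in one row are distinct, and
\begin{equation}\label{tau}
\tau_i(\beta)=\frac{x_{0,i}\cdots x_{i,i}}{x_{0,i-1}\cdots x_{i-1,i-1}},\qquad
s_0(m)=\tau_0(\beta),\qquad s_n(m)=\sum_{j=0}^nz_{j,n}.
\end{equation}
For $0\le j\le i<n$ define
\begin{equation*}
a_{j,i}(m)=\frac{\prod_{l\le i-1}(1-x_{l,i-1}/x_{j,i})}
{\prod_{l\le i,\ l\ne j}(1-x_{l,i}/x_{j,i})},\qquad
b_{j,i}(m)=\frac{\prod_{l\le i+1}(1-x_{j,i}/x_{l,i+1})}
{\prod_{l\le i,\ l\ne j}(1-x_{j,i}/x_{l,i})}.
\end{equation*}
Here and below $l\ge0$. Raising $m_{j,i}$ by $1$ fails to give a pattern only when
$j<i$ and $m_{j,i}=m_{j,i-1}$, and then $a_{j,i}(m)=0$. Lowering it by $1$ fails
only when $m_{j,i}=m_{j,i+1}$, and then $b_{j,i}(m)=0$.

\begin{lem}\label{ratio}
Let $m,m'$ be patterns such that $m'$ is obtained from $m$ by raising $m_{j,i}$
by $1$. Then
\begin{equation*}
T(m)\,a_{j,i}(m)=T(m')\,b_{j,i}(m').
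\end{equation*}
\end{lem}

\begin{proof}
Both sides are rational, so we may take $0<|q|<1$ and $z$ generic. Since
$(u)_r=(u)_\infty/(q^ru)_\infty$ and $q^{r_{j,i}}x_{j,i}=x_{j,i-1}$,
the bracket in \eqref{T} equals
\begin{equation*}
\prod_{j\le l\le i}\frac{(qx_{j,i-1}/x_{l,i})_\infty}{(qx_{j,i}/x_{l,i})_\infty}
\prod_{j<l<i}\frac{(x_{j,i-1}/x_{l,i-1})_\infty}{(x_{j,i}/x_{l,i-1})_\infty}.
\end{equation*}
Collect the factors which involve only one row, using $(u)_\infty/(qu)_\infty=1-u$.
With a constant $c$ independent of $m$, we get
\begin{equation}\label{Tinf}
T(m)=c\,\mu(m)\prod_{0\le j<l\le i<n}\Bigl(1-\frac{x_{j,i}}{x_{l,i}}\Bigr)
\prod_{0\le j\le i<n}
\frac{\prod_{j\le l\le i+1}(qx_{j,i}/x_{l,i+1})_\infty}
{\prod_{l<j}(x_{l,i+1}/x_{j,i})_\infty}.
\end{equation}

Now fix $j,i$ as in the statement. Passing to $m'$ replaces $x=x_{j,i}$ by $qx$.
We have
\begin{equation*}
p(m')-p(m)=\sum_{l<j}(m_{l,i+1}-m_{l,i})-\sum_{j<l\le i}m_{l,i}
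+\sum_{j<l<i}m_{l,i-1}+(1-\delta_{j,i})m_{j,i},
\end{equation*}
and therefore, whether $j<i$ or $j=i$,
\begin{equation*}
\frac{\mu(m')}{\mu(m)}=\prod_{l<j}\frac{x_{l,i+1}}{x_{l,i}}
\prod_{j<l\le i}\Bigl(-\frac x{x_{l,i}}\Bigr)
\prod_{j<l<i}\Bigl(-\frac{x_{l,i-1}}x\Bigr).
\end{equation*}
Each infinite product in \eqref{Tinf} that contains $x$ changes by one binomial. Thus
\begin{align*}
\frac{T(m')}{T(m)}
={}&\prod_{l<j}\Bigl\{\frac{x_{l,i+1}}{x_{l,i}}\,
\frac{1-x_{l,i}/(qx)}{1-x_{l,i+1}/(qx)}\Bigr\}\frac1{1-x_{l,i}/x}
\ \prod_{j<l\le i}\Bigl\{\frac{-x/x_{l,i}}{1-x/x_{l,i}}\Bigr\}
\Bigl(1-\frac{qx}{x_{l,i}}\Bigr)\\
&\times\prod_{j<l<i}\Bigl\{-\frac{x_{l,i-1}}x\Bigl(1-\frac x{x_{l,i-1}}\Bigr)\Bigr\}
\times\frac{\prod_{l\le j,\ l<i}(1-x_{l,i-1}/x)}
{\prod_{j\le l\le i+1}(1-qx/x_{l,i+1})}.
\end{align*}
The three expressions in braces are, in order,
\begin{equation*}
\frac{1-qx/x_{l,i}}{1-qx/x_{l,i+1}},\qquad\frac1{1-x_{l,i}/x},\qquad
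1-x_{l,i-1}/x.
\end{equation*}
The binomials in $1/x$ now make up $a_{j,i}(m)$, and those in $qx$ make up
$1/b_{j,i}(m')$.
\end{proof}

\begin{lem}\label{res}
For $m\in\cP_\beta$ and $0\le i<n$ we have
\begin{equation*}
\sum_{j=0}^ia_{j,i}(m)=1,\qquad
1-\sum_{j=0}^ib_{j,i}(m)=\frac{s_{i+1}(m)-s_i(m)}{\tau_{i+1}(\beta)}.
\end{equation*}
\end{lem}

\begin{proof}
The sum of the finite residues of a rational function of $u$ is the coefficient of
$u^{-1}$ in its expansion at infinity. Apply this to
\begin{align*}
\frac{\prod_{l\le i-1}(u-x_{l,i-1})}{\prod_{l\le i}(u-x_{l,i})}
&=\frac1u+O(u^{-2}),\\
\frac1u\,\frac{\prod_{l\le i+1}(1-u/x_{l,i+1})}{\prod_{l\le i}(1-u/x_{l,i})}
&=-\frac1{\tau_{i+1}(\beta)}
\Bigl(1-\frac{s_{i+1}(m)-s_i(m)}u+O(u^{-2})\Bigr),
\end{align*}
where \eqref{tau} is used in the second line. The first function has residue
$a_{j,i}(m)$ at $x_{j,i}$. The second has residue $-b_{j,i}(m)$ at $x_{j,i}$ and
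residue $1$ at $0$.
\end{proof}

\noindent{\it Example.} For $n=1$ a pattern is a single number $m_{0,0}=d$. We have
$J_{d\al_1}=1/(q)_d(qz_1)_d$, $a_{0,0}=1$ and $b_{0,0}=(1-q^d)(1-q^dz_1)$.

\subsection{Toda Hamiltonian and fermionic recursion}\label{sec:toda}

Consider formal power series in $y_1,\dots,y_n$ over $\Q(q,z_1,\dots,z_n)$, and set
$y_0=y_{n+1}=0$. Let $\tau_i$ be the operator $y^\beta\mapsto\tau_i(\beta)y^\beta$.
It is $z_{i,n}$ times the substitution $y_i\mapsto q^{-1}y_i$,
$y_{i+1}\mapsto qy_{i+1}$. The difference Toda Hamiltonian is
\begin{equation*}
H=\sum_{i=0}^n\tau_i\,(1-y_i).
\end{equation*}

\begin{prop}\label{toda}
The series $F=\sum_{\beta\in Q^+}J_\beta\,y^\beta$ satisfies
$HF=\bigl(\sum_{i=0}^nz_{i,n}\bigr)F$.
\end{prop}

\begin{proof}
Let $\beta\in Q^+$ and $0\le i<n$. By Lemmas \ref{res} and \ref{ratio},
\begin{equation*}
J_{\beta-\al_{i+1}}
=\sum_{m\in\cP_{\beta-\al_{i+1}}}\sum_{j=0}^iT(m)\,a_{j,i}(m)
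=\sum_{m'\in\cP_\beta}\sum_{j=0}^iT(m')\,b_{j,i}(m').
\end{equation*}
Indeed, raising $m_{j,i}$ matches the terms of the two double sums, and we saw that
the terms left without a partner vanish. (If $d_{i+1}=0$, the first sum is empty.)
The second identity of Lemma \ref{res} gives
\begin{equation*}
\tau_{i+1}(\beta)\,(J_\beta-J_{\beta-\al_{i+1}})
=\sum_{m\in\cP_\beta}T(m)\bigl(s_{i+1}(m)-s_i(m)\bigr).
\end{equation*}
Sum over $i$ and add $\tau_0(\beta)J_\beta=\sum_mT(m)s_0(m)$. On the left we get the
coefficient of $y^\beta$ in $HF$. The right side telescopes to
$\sum_mT(m)s_n(m)=\bigl(\sum_iz_{i,n}\bigr)J_\beta$.
\end{proof}

\begin{prop}\label{ferm}
For every $\beta\in Q^+$ we have
\begin{equation}\label{rec}
J_\beta(z)=\sum_{\al+\ga=\beta}\frac{w_\ga(z)}{(q)_\al}\,J_\ga(z),
\end{equation}
where $\al$ and $\ga$ run over $Q^+$.
\end{prop}

\begin{proof}
Let $W$ be the operator $y^\beta\mapsto w_\beta(z)y^\beta$. Let $E$ be multiplication
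by $e(y_1)\cdots e(y_n)$, where $e(u)=\sum_{r\ge0}u^r/(q)_r$.
The claim is that $EWF=F$.

From $e(qu)=(1-u)e(u)$ we get $\tau_i(1-y_i)E=E(1-y_{i+1})\tau_i$ for $0\le i\le n$.
From $w_{\beta+\al_i}=q^{1+2d_i-d_{i-1}-d_{i+1}}z_iw_\beta$ we get
$w_{\beta+\al_i}\tau_i(\beta+\al_i)=w_\beta\tau_{i-1}(\beta)$, that is,
$W\tau_iy_i=y_i\tau_{i-1}W$ for $1\le i\le n$. Also $W$ commutes with each $\tau_i$.
Hence
\begin{equation*}
HEW=E\Bigl(\sum_{i=0}^n(1-y_{i+1})\tau_i\Bigr)W=EWH.
\end{equation*}
So $EWF-F$ is annihilated by $H-\sum_iz_{i,n}$, and it has no constant term.
If it were nonzero, a term $y^\beta$ of lowest degree would give
$\sum_{i=0}^n(q^{d_{i+1}-d_i}-1)z_{i,n}=0$. This forces $d_0=d_1=\dots=d_{n+1}$,
so $\beta=0$, a contradiction.
\end{proof}

\section{Character of the principal subspace}\label{sec:char}

For $k\in\Z_{\ge0}$ let $M^k$ be the irreducible $\slh$-module of level $k$ generated
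by a vector $v_k$ with $\sln[t]\,v_k=0$. Let $\mathfrak n_+\subset\sln$ be spanned by
the positive root vectors $e_\al$. The principal subspace is
\begin{equation*}
V^k=U(\mathfrak n_+[t,t^{-1}])\,v_k=U(t^{-1}\mathfrak n_+[t^{-1}])\,v_k\subset M^k.
\end{equation*}
In its character, $v_k$ has weight $1$ and $e_\al\otimes t^{-s}$ has weight $q^sz^\al$.
The fermionic formula \cite{FS,G} states that
\begin{equation}\label{FS}
\ch V^k=\sum_{\ga_1,\dots,\ga_k\in Q^+}
\frac{q^{\frac12\sum_{s,s'=1}^k\min(s,s')(\ga_s,\ga_{s'})}\,z^{\sum_{s=1}^ks\ga_s}}
{(q)_{\ga_1}\cdots(q)_{\ga_k}}.
\end{equation}

We work in the ring $R=\Q((q))[[z_1,\dots,z_n]]$, and put
\begin{equation*}
\Pi(z)=\prod_{0\le j<l\le n}\frac1{(qz_{j,l})_\infty},\qquad
\tilde J_\beta(z)=\Pi(z)\,J_\beta(z^{-1}).
\end{equation*}
Then
\begin{equation}\label{order}
\tilde J_\beta(z)\in z^\beta R.
\end{equation}
Indeed, for $j<l$ the monomial $z_{j,l}$ occurs in $m_{j,l-1}+m_{j,l}$ binomials of the
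denominator of \eqref{T}, and to the power $m_{j,l}$ in $\mu(m)$. So after
$z\mapsto z^{-1}$ the term $T(m)$ becomes $\prod_{j<l}z_{j,l}^{m_{j,l-1}}$ times a unit
of $R$, and this monomial is divisible by $\prod_lz_l^{d_l}$.
In particular the series in the following theorem converges in $R$, even for $k=0$.

\begin{thm}[Feigin, Jimbo and Miwa]\label{main}
For all $n\ge1$ and $k\ge0$,
\begin{align*}
\ch V^k=\sum_{d_1,\dots,d_n\ge0}&
q^{k(\sum_{i=1}^nd_i^2-\sum_{i=1}^{n-1}d_id_{i+1})}\,z_1^{kd_1}\cdots z_n^{kd_n}\\
&\times\tilde J_\beta\bigl(q^{2d_1-d_2}z_1,\ q^{-d_1+2d_2-d_3}z_2,\ \dots,\
q^{-d_{n-1}+2d_n}z_n\bigr),
\end{align*}
where $\beta=\sum_id_i\al_i$ and $J_\beta$ is given by \eqref{T} and \eqref{J}.
\end{thm}

\begin{proof}
Denote the right side by
$B_k(z)=\sum_{\beta\in Q^+}w_\beta(z)^k\tilde J_\beta(q^\beta z)$.

\smallskip
\emph{Step 1. Both $f_k=\ch V^k$ and $f_k=B_k$ satisfy}
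\begin{equation}\label{level}
f_k(z)=\sum_{\al\in Q^+}\frac{w_\al(z)^k}{(q)_\al}\,f_{k-1}(q^\al z)\qquad(k\ge1).
\end{equation}
For $\ch V^k$, fix $\ga_k=\al$ in \eqref{FS} and sum over the other variables.
For $B_k$, let $\beta=\al+\ga$ and $\zeta=(q^\beta z)^{-1}$. Expanding the quadratic
form gives $w_\al(z)w_\ga(q^\al z)=w_\beta(z)$ and $w_\al(z)=w_\beta(z)w_\ga(\zeta)$.
Hence the right side of \eqref{level} is
\begin{align*}
\sum_{\al,\ga}\frac{w_\al(z)^k\,w_\ga(q^\al z)^{k-1}}{(q)_\al}\,
\tilde J_\ga(q^{\al+\ga}z)
=\sum_\beta w_\beta(z)^k\,\Pi(q^\beta z)
\sum_{\al+\ga=\beta}\frac{w_\ga(\zeta)}{(q)_\al}\,J_\ga(\zeta).
\end{align*}
The rearrangement is allowed because, by \eqref{order}, the term indexed by $\al,\ga$
lies in $z^{k\beta}R$. By \eqref{rec} the inner sum is $J_\beta(\zeta)$, so the total
is $B_k(z)$.

\smallskip
\emph{Step 2. We have $\ch V^k\equiv\Pi(z)$ modulo $q^{k+1}$.}
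Let $N^k$ be the level $k$ module induced from the trivial $\sln[t]$-module $\C v_k$.
By \cite[Corollary 10.4]{K}, $M^k$ is the quotient of $N^k$ by the submodule generated by
the singular vector $(e_\theta\otimes t^{-1})^{k+1}v_k$, where $\theta$ is the highest
root. This submodule lies in $q$-degrees at least $k+1$. So in degrees at most $k$ the
space $V^k$ agrees with $U(t^{-1}\mathfrak n_+[t^{-1}])v_k\subset N^k$, whose character
is $\Pi(z)$ by the PBW theorem.

\smallskip
\emph{Step 3.} Let $\Delta_k=\ch V^k-B_k$. We show by induction on $|\ga|$ that the
coefficient of $z^\ga$ in $\Delta_k$ vanishes for all $k\ge0$. The $\Delta_k$ satisfy
\eqref{level}. By the induction hypothesis, the terms with $\al\ne0$ there contribute
nothing to $z^\ga$. So the coefficient of $z^\ga$ in $\Delta_k$ is an element
$c\in\Q((q))$ which does not depend on $k\ge0$. For $k>|\ga|$, only the term $\beta=0$
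of $B_k$, namely $\Pi(z)$, contributes to $z^\ga$. By Step 2, $c$ then lies in
$q^{k+1}\Z[[q]]$. As $k$ can be arbitrarily large, $c=0$.
\end{proof}

\begin{thebibliography}{FFJMM2}

\bibitem[A]{A}
G.~E.~Andrews, {\it Multiple series Rogers-Ramanujan type identities},
Pacific J. Math. {\bf 114} (1984) 267--283.

\bibitem[BrFi]{BrFi}
A.~Braverman and M.~Finkelberg,
{\it Finite difference quantum Toda lattice via equivariant $K$-theory},
Transform. Groups {\bf 10} (2005) 363--386.

\bibitem[DFK]{DFK}
P.~Di Francesco and R.~Kedem,
{\it Macdonald duality and the proof of the quantum Q-system conjecture},
Selecta Math. {\bf 30} (2024).

\bibitem[Et]{Et}
P.~Etingof, {\it Whittaker functions on quantum groups and $q$-deformed Toda operators},
Amer. Math. Soc. Transl. Ser. 2, {\bf 194} (1999) 9--25.

\bibitem[FFJMM]{FFJMM}
B.~Feigin, E.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin,
{\it Principal $\widehat{\mathfrak{sl}}_3$ subspaces and quantum Toda Hamiltonian},
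Adv. Stud. Pure Math. {\bf 54} (2009) 109--166.

\bibitem[FFJMM2]{FFJMM2}
B.~Feigin, E.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin,
{\it Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian},
Lett. Math. Phys. {\bf 88} (2009) 39--77.

\bibitem[FJM]{FJM}
B.~Feigin, M.~Jimbo and T.~Miwa,
{\it Gelfand-Zetlin basis, Whittaker vectors and a bosonic formula for the $\sln$
principal subspace}, arXiv:0907.2045.

\bibitem[FL]{FL}
B.~Feigin and S.~Loktev, {\it On finitization of the Gordon identities},
Funct. Anal. Appl. {\bf 35} (2001) 44--51.

\bibitem[FS]{FS}
B.~Feigin and A.~Stoyanovsky,
{\it Functional models for the representations of current algebras and the
semi-infinite Schubert cells}, Funct. Anal. Appl. {\bf 28} (1994) 55--72;
see also hep-th/9308079.

\bibitem[G]{G}
G.~Georgiev, {\it Combinatorial constructions of modules for infinite-dimensional
Lie algebras, I. Principal subspace}, J. Pure Appl. Algebra {\bf 112} (1996) 247--286.

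\bibitem[GL]{GL}
A.~Givental and Y.-P.~Lee,
{\it Quantum $K$-theory on flag manifolds, finite-difference Toda lattices and
quantum groups}, Invent. Math. {\bf 151} (2003) 193--219.

\bibitem[H]{H}
J.~Hua, {\it Counting representations of quivers over finite fields},
J. Algebra {\bf 226} (2000) 1011--1033.

\bibitem[K]{K}
V.~Kac, {\it Infinite dimensional Lie algebras}, third edition,
Cambridge University Press, 1990.

\bibitem[KL]{KL}
S.~Kharchev and D.~Lebedev,
{\it Eigenfunctions of $GL(N,\mathbb R)$ Toda chain: the Mellin-Barnes representation},
hep-th/0004065.

\bibitem[L]{L}
A.~Labelle, {\it On a specialization of Toda eigenfunctions}, arXiv:2502.10655.

\bibitem[SS]{SS}
G.~Schrader and A.~Shapiro, {\it On $b$-Whittaker functions}, arXiv:1806.00747.

\bibitem[Sev]{Sev}
A.~Sevostyanov, {\it Quantum deformation of Whittaker modules and Toda lattice},
Duke Math. J. {\bf 105} (2000) 211--238.

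\bibitem[W]{W}
S.~O.~Warnaar, {\it Hall-Littlewood functions and the $A_2$ Rogers-Ramanujan identities},
Adv. Math. {\bf 200} (2006) 403--434.

\end{thebibliography}
\end{document}
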